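\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Reals}{{\mathbb{R}}}
\newcommand{\Cmplx}{{\mathbb{C}}}
\newcommand{\Disk}{{\mathbb{D}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\A}{{\mathfrak{a}}}
\newcommand{\LL}{{\mathfrak{l}}}
\newcommand{\U}{{\mathbb{U}}}
\newcommand{\LLL}{{\mathbb{L}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{CMV matrices as a symplectic leaf: a direct proof}
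\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Killip--Nenciu and Li that the CMV matrices of a given
determinant make up a symplectic leaf of the Gelfand--Dikij bracket. It uses neither spectral
theory nor the theory of Poisson Lie groups. After rescaling the Verblunsky coefficients, every
Hamiltonian flow takes the form $\dot z_k=a_kz_k+c_k$, where $a_k$ and $c_k$ are bounded
functions, and the theorem can be read off from this formula.

The same computation yields the dressing orbits and shows that the induced bracket is that of
Ablowitz and Ladik.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobi matrices of a given trace make up a co-adjoint orbit of the triangular group, and this
accounts for the symplectic structure of the Toda lattice, \cite{Kostant}. Our purpose is to give
a simple proof of the unitary counterpart of this fact. It concerns the following matrices, which
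are named after Cantero, Moral, and Vel\'azquez, \cite{CMV}.

\begin{definition}\label{D:CMV}
Let $\alpha_0,\ldots,\alpha_{n-2}$ lie in the open unit disk $\Disk$ and let $|\alpha_{n-1}|=1$.
Put $\Xi_{-1}=[1]$, $\Xi_{n-1}=[\bar\alpha_{n-1}]$, and
$$
\Xi_k=\begin{bmatrix}\bar\alpha_k&\rho_k\\ \rho_k&-\alpha_k\end{bmatrix},
\qquad \rho_k=\sqrt{1-|\alpha_k|^2},\qquad 0\leq k\leq n-2.
$$
The $n\times n$ \emph{CMV matrix} with \emph{Verblunsky coefficients} $\alpha_k$ is
$$
\C=\cL\cM,\quad\text{where}\quad \cL=\diag(\Xi_0,\Xi_2,\ldots),\quad
\cM=\diag(\Xi_{-1},\Xi_1,\ldots).
$$
\end{definition}

Killip and Nenciu, \cite[Theorem~4.6]{KN}, proved that the CMV matrices of any given determinant
constitute one symplectic leaf of the Gelfand--Dikij (or Sklyanin) bracket on complex $n\times n$
matrices. They also showed that this leaf is a dressing orbit and that it carries the
Ablowitz--Ladik bracket, \cite[Theorems~4.7 and~5.2]{KN}. We will prove all three statements.

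The argument in \cite{KN} has two halves. To confine the leaf to the CMV matrices, they use the
characterization of these matrices by their pattern of zero and positive entries. To see that the
leaf is large enough, they exhibit $n-1$ commuting Hamiltonians and deduce their independence from
the evolution of the spectral measure. The bracket of the $\alpha_k$ is found separately, by
induction from the brackets of the diagonal entries.

The shortest earlier argument that we know is due to Li, \cite{Li}, who worked independently and
took $\alpha_{n-1}=-1$. He starts from the theorem that the leaves of a Poisson Lie group are its
dressing orbits, \cite{STS,LW}. Using block triangularity and an explicit Iwasawa factorization, he
shows that the matrices $\cL$ fill out one orbit and the matrices $\cM$ another. The CMV matrices
are then the image of a leaf under group multiplication, which is a Poisson map. The periodic case
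is treated along these lines in \cite{LN}. Behind this approach lies the description of the leaves
of a compact Lie group by Soibelman, \cite{Soi}, and Lu and Weinstein, \cite{LW}.

Our proof needs none of these results. It replaces them by a formula for an arbitrary Hamiltonian
vector field, which comes from looking at the first row of a product of two $2\times2$ matrices.
Both halves of the theorem follow from this formula by basic ODE theory and the inverse function
theorem.

In Section~\ref{s2}, we rescale the Verblunsky coefficients and prove the one lemma that we need.
Up to conventions, the rescaled variables are the coordinates of Lu, \cite[\S2]{Lu}, who constructs
them by moving triangular matrices past $2\times 2$ unitary factors one at a time. We work with the
pair $(\cL,\cM^{-1})$, an idea that goes back to Bunse-Gerstner and Elsner, \cite{BGE}.

In Section~\ref{s3}, we derive the formula and deduce the main theorem. The dressing orbits are
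found afterwards; they play no part in its proof. The essential step is to place the gradient of
the Hamiltonian between the two factors and discard its anti-Hermitian part. What remains is a
single triangular matrix, which acts on all the blocks at once. For the Hamiltonians
$\Re\tr\C^m$, the gradient already appears in this position in \cite[Corollary~2.5]{Li}. We have
not seen the resulting formula, Proposition~\ref{P:HV}, elsewhere.

In Section~\ref{s4}, we use the formula to compute the bracket on the leaf.

\section{The Triangular Group.}\label{s2}

We number rows and columns from $0$ to $n-1$, so that the $2\times2$ block $\Xi_k$ sits at the
indices $k$ and $k+1$. We write $\U$ for the unitary group and $\LLL$ for the group of lower
triangular matrices with positive diagonal.

Let us recall why the $\alpha_k$ are coordinates. A cut after index $k$ can split no block other
than $\Xi_k$, so it decomposes at least one of $\cL$ and $\cM$ as a direct sum. Hence the leading
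minor of $\C$ of order $k+1$ is the product of those of $\cL$ and $\cM$, which is
$(-1)^k\bar\alpha_k$. In particular, to fix $\det\C$ is to fix $\alpha_{n-1}$. We do this once and
for all and write $\Sigma$ for the resulting set of CMV matrices. As the minors invert the
parametrization smoothly, $\Sigma$ is an embedded copy of $\Disk^{n-1}$.

We now identify $\Sigma$ with $\Cmplx^{n-1}$ by setting
\begin{equation}\label{E:z}
z_k=\begin{cases}\bar\alpha_k/\rho_k&\text{: $k$ even}\\
\alpha_k/\rho_k&\text{: $k$ odd.}\end{cases}
\end{equation}
The matrix
$$
\Theta(\zeta)=\frac{1}{\sqrt{1+|\zeta|^2}}\begin{bmatrix}\zeta&1\\1&-\bar\zeta\end{bmatrix}
$$
is symmetric and unitary, with determinant $-1$. Since $(1+|z_k|^2)^{-1/2}=\rho_k$, we have
$\Theta(z_k)=\Xi_k$ for even $k$ and $\Theta(z_k)=\Xi_k^{-1}$ for odd $k$. Thus, with
$\cN=\cM^{-1}$,
$$
\cL(z)=\diag\bigl(\Theta(z_0),\Theta(z_2),\ldots\bigr),\qquad
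\cN(z)=\diag\bigl(1,\Theta(z_1),\Theta(z_3),\ldots\bigr),
$$
and $\C(z)=\cL(z)\cN(z)^{-1}$. One of the two factors ends in a $1\times1$ block, which does not
depend on $z$.

Given $\lambda\in\LLL$, define $z\cdot\lambda\in\Cmplx^{n-1}$ by
\begin{equation}\label{E:act}
(z\cdot\lambda)_k=\frac{\lambda_{k,k}\,z_k+\lambda_{k+1,k}}{\lambda_{k+1,k+1}}.
\end{equation}

\begin{lemma}\label{L:pass}
Let $F$ stand for either $\cL$ or $\cN$. Then $F(z)\,\lambda\,F(z\cdot\lambda)^{-1}\in\LLL$ for all
$z\in\Cmplx^{n-1}$ and $\lambda\in\LLL$.
\end{lemma}

\begin{proof}
The product is block lower triangular, so only its diagonal blocks need attention. Those of size
one are diagonal entries of $\lambda$. Those of size two have the form
$$
\Theta(\zeta)\begin{bmatrix}a&0\\c&b\end{bmatrix}\Theta(\zeta')^{-1}
\qquad\text{with $a,b>0$ and $\zeta'=(a\zeta+c)/b$.}
$$
The first row of the product of the first two factors is a positive multiple of $[a\zeta+c,\ b]$,
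and so of the first row of $\Theta(\zeta')$. Therefore the block has first row $[p,\ 0]$ with
$p>0$. Its determinant is $ab$, so its other diagonal entry is $ab/p>0$.
\end{proof}

\section{Symplectic Leaves.}\label{s3}

We first recall the Poisson structure, in the notation of \cite[\S4]{KN}. The space $\g$ of complex
$n\times n$ matrices splits over $\Reals$ as $\g=\LL\oplus\A$, where $\LL$ consists of the lower
triangular matrices with real diagonal and $\A$ of the anti-Hermitian matrices. Let $\pi_\LL$ and
$\pi_\A$ be the corresponding projections and let $R=\pi_\LL-\pi_\A$. Gradients are taken with
respect to the pairing $\langle X,Y\rangle=\Im\tr(XY)$.

\begin{definition}
The \emph{Gelfand--Dikij bracket} of smooth functions $\phi,\psi:\g\to\Reals$ is
$$
\{\phi,\psi\}(B)=\tfrac12\langle R(XB),YB\rangle-\tfrac12\langle R(BX),BY\rangle,
$$
where $X=\nabla\phi(B)$ and $Y=\nabla\psi(B)$. The \emph{Hamiltonian flow} of $\phi$ is the one
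along which $\dot\psi=\{\phi,\psi\}$ for all $\psi$. Two points belong to the same
\emph{symplectic leaf} if one can be reached from the other by following finitely many Hamiltonian
flows.
\end{definition}

This bracket obeys the Jacobi identity, though we will have no need of that. Substituting
$R=\Id-2\pi_\A$ and cycling the trace, we see that the flow of $\phi$ is
\begin{equation}\label{E:flow}
\dot B=\pi_\A(BX)B-B\,\pi_\A(XB).
\end{equation}

\begin{prop}\label{P:HV}
At each point $\C=\cL\cM$ of $\Sigma$, the Hamiltonian vector field of $\phi$ is tangent to
$\Sigma$ and is given by
\begin{equation}\label{E:zdot}
\dot z_k=(W_{k,k}-W_{k+1,k+1})\,z_k+W_{k+1,k},
\qquad\text{where}\quad W=\pi_\LL\bigl(\cM\,\nabla\phi(\C)\,\cL\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let us take \eqref{E:zdot} as the definition of $\dot z$, and use a dot for derivatives in this
direction. We must show that $\dot\C$ agrees with \eqref{E:flow}.

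By \eqref{E:act}, $\dot z$ is the velocity of $z\cdot(\Id+tW)$ at $t=0$. Differentiating
Lemma~\ref{L:pass} along $\lambda=\Id+tW$ gives $FWF^{-1}-\dot FF^{-1}\in\LL$ for $F=\cL$ and
$F=\cN$. Now write $\cM X\cL=W+A$, where $X=\nabla\phi(\C)$ and $A\in\A$. As $F$ is unitary, both
$\dot FF^{-1}$ and $FAF^{-1}$ lie in $\A$. Hence
$$
\pi_\A\bigl(F(W+A)F^{-1}\bigr)=(\dot F+FA)F^{-1}.
$$
The matrix $F(W+A)F^{-1}$ is $\C X$ when $F=\cL$ and is $X\C$ when $F=\cN$. Therefore
\begin{align*}
\pi_\A(\C X)\C-\C\,\pi_\A(X\C)
&=(\dot\cL+\cL A)\cN^{-1}-\cL\cN^{-1}(\dot\cN+\cN A)\cN^{-1}\\
&=\dot\cL\cN^{-1}-\cL\cN^{-1}\dot\cN\cN^{-1}=\dot\C.\qedhere
\end{align*}
\end{proof}

This brings us to the main theorem.

\begin{theorem}\label{T:Leaf}
The set $\Sigma$ of all $n\times n$ CMV matrices with a given determinant is a symplectic leaf of
the Gelfand--Dikij bracket on $\g$.
\end{theorem}

\begin{proof}
For any $\phi$, the matrix $W$ in \eqref{E:zdot} is a smooth function of $z$, and it is bounded
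because $\U$ is compact. Thus $|\dot z|\leq K(1+|z|)$ for some constant $K$, and the solutions of
\eqref{E:zdot} exist for all time. By Proposition~\ref{P:HV} and uniqueness for ODEs, the curves
$\C(z(t))$ are the solutions of \eqref{E:flow} that start in $\Sigma$. So no Hamiltonian flow
leaves $\Sigma$; that is, $\Sigma$ is a union of leaves.

At any one point, $\nabla\phi$ is arbitrary and hence so is $W\in\LL$. Taking $W$ to be supported
on the subdiagonal, we obtain any $\dot z$ we please. Choose $2n-2$ Hamiltonians whose velocities
at this point form a real basis of $\Cmplx^{n-1}$. By the inverse function theorem, running their
flows in succession for short times reaches a whole neighbourhood of the point in $\Sigma$. Thus
each leaf in $\Sigma$ is open in $\Sigma$. As $\Sigma$ is connected, there is only one.
\end{proof}

Lemma~\ref{L:pass} also determines the dressing orbits. By Gram--Schmidt, each invertible matrix
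factors uniquely as $\gamma=\gamma_+\gamma_-^{-1}$ with $\gamma_+\in\LLL$ and $\gamma_-\in\U$. The
\emph{dressing transformation} attached to $(\lambda,\omega)\in\LLL\times\U$ is
\begin{equation}\label{E:DT}
\beta\mapsto\lambda\beta\gamma_+=\omega^{-1}\beta\gamma_-,
\qquad\text{where}\quad\gamma=\beta^{-1}\lambda^{-1}\omega^{-1}\beta.
\end{equation}
When $\beta$ is unitary, the two expressions show that its image is the unique unitary matrix in
$\lambda\beta\LLL$, whatever the value of $\omega$.

\begin{theorem}\label{T:Orbit}
The set $\Sigma$ is an orbit of the dressing transformations \eqref{E:DT}.
\end{theorem}

\begin{proof}
Fix $z$. For each $\mu\in\LLL$, Lemma~\ref{L:pass} provides $\lambda,\nu\in\LLL$ with
$$
\cL(z)\mu=\lambda\,\cL(z\cdot\mu)\quad\text{and}\quad\cN(z)\mu=\nu\,\cN(z\cdot\mu).
$$
Then $\lambda^{-1}\C(z)\nu=\C(z\cdot\mu)$, so dressing by $\lambda^{-1}$ carries $\C(z)$ to
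$\C(z\cdot\mu)$. By \eqref{E:act}, $z\cdot\mu$ takes every value in $\Cmplx^{n-1}$ as $\mu$
varies.

It remains to see that every $\lambda\in\LLL$ arises from some $\mu$. The inverse of $\cL(z)$ is
its entrywise complex conjugate. So, applying the lemma to $\bar\lambda$ and conjugating, we find
that $\mu=\cL(z)^{-1}\lambda\,\cL(z\cdot\bar\lambda)$ lies in $\LLL$. For this $\mu$, we have
$(\cL(z)\mu)_+=\lambda$, as required.
\end{proof}

\section{The Bracket on the Leaf.}\label{s4}

To find the bracket in terms of $\alpha_k=u_k+iv_k$, we need only relate the right-hand side of
\eqref{E:zdot} to the derivatives of $\phi$ along $\Sigma$.

\begin{theorem}\label{T:AL}
On $\Sigma$, the Gelfand--Dikij bracket is the Ablowitz--Ladik bracket:
\begin{equation}\label{E:AL}
\{\phi,\psi\}=\sum_{k=0}^{n-2}\rho_k^2
\left[\frac{\partial\phi}{\partial u_k}\frac{\partial\psi}{\partial v_k}
-\frac{\partial\phi}{\partial v_k}\frac{\partial\psi}{\partial u_k}\right].
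\end{equation}
Equivalently, extending the bracket bilinearly over $\Cmplx$, we have $\{\alpha_k,\alpha_l\}=0$ and
$\{\alpha_k,\bar\alpha_l\}=-2i\delta_{kl}\rho_k^2$.
\end{theorem}

\begin{proof}
Let $\delta$ denote the derivative along an arbitrary tangent vector to $\Sigma$, and write
$\nabla\phi=\cN(W+A)\cL^{-1}$ as in the proof of Proposition~\ref{P:HV}. Then
$$
\delta\phi=\langle\nabla\phi,\delta\C\rangle
=\bigl\langle W+A,\ \cL^{-1}\delta\cL-\cN^{-1}\delta\cN\bigr\rangle.
$$
Here $A$ contributes nothing, because a product of two anti-Hermitian matrices has real trace. What
is left is a sum over the blocks $\Theta=\Theta(z_k)$, for which
$$
\Theta^{-1}\delta\Theta=\frac{\delta\rho_k}{\rho_k}\Id+\rho_k^2
\begin{bmatrix}\bar z_k\,\delta z_k&-\delta\bar z_k\\ \delta z_k&z_k\,\delta\bar z_k\end{bmatrix}.
$$
Pairing this with the corresponding block
$\bigl[\begin{smallmatrix}a&0\\c&b\end{smallmatrix}\bigr]$ of $W$ gives
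$$
\rho_k^2\Im\bigl(a\bar z_k\,\delta z_k-c\,\delta\bar z_k+bz_k\,\delta\bar z_k\bigr)
=\rho_k^2\Im\bigl(\,\overline{\dot z_k}\,\delta z_k\bigr),
$$
since $a,b$ are real and $\dot z_k=(a-b)z_k+c$. Consequently,
\begin{equation}\label{E:form}
\delta\phi=\sum_{k=0}^{n-2}(-1)^k\rho_k^2\Im\bigl(\,\overline{\dot z_k}\,\delta z_k\bigr).
\end{equation}

Now $\Im(\bar\xi\eta)$ is the oriented area spanned by $\xi,\eta\in\Cmplx$. The map
$\alpha\mapsto\alpha/\rho$ stretches by $\rho^{-3}$ in the radial direction and by $\rho^{-1}$ in
the angular direction, while conjugation reverses orientation. So $\alpha_k\mapsto z_k$ has
Jacobian $(-1)^{k+1}\rho_k^{-4}$, and \eqref{E:form} becomes
$$
\delta\phi=\sum_{k=0}^{n-2}\rho_k^{-2}\bigl(\dot v_k\,\delta u_k-\dot u_k\,\delta v_k\bigr).
$$
Thus $\dot v_k=\rho_k^2\,\partial\phi/\partial u_k$ and
$\dot u_k=-\rho_k^2\,\partial\phi/\partial v_k$. As $\{\phi,\psi\}=\dot\psi$, this
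proves~\eqref{E:AL}.
\end{proof}

\begin{remark}
Equation \eqref{E:form} says that the symplectic form on $\Sigma$ is a sum of constant multiples of
$dz_k\wedge d\bar z_k/(1+|z_k|^2)$. Up to conventions, this is the form that Lu, \cite{Lu}, obtains
on Schubert cells from the theory of Poisson Lie groups.
\end{remark}

\end{document}
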